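\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\allowdisplaybreaks[1]

\renewcommand*{\bar}{\overline}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fr}[1]{\langle #1 \rangle}
\newcommand{\gp}[1]{\Gamma_p\bigl(#1\bigr)}
\newcommand{\GG}[4]{{_{#1}G_{#1}}\biggl[\begin{array}{c} #2 \\[2pt] #3 \end{array}\Big|\; #4 \;\biggr]_p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of McCarthy's formula]{A short proof of McCarthy's formula for the\\ number of $\F_p$-points on Dwork hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of McCarthy's expression, in $p$-adic hypergeometric functions, for the number of $\F_p$-points on
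$$x_1^n + x_2^n + \dots + x_n^n - n\lambda\, x_1 x_2 \cdots x_n = 0.$$
The proof covers every odd prime $p \nmid n$ and every $\lambda \in \F_p^{*}$. It uses no earlier point count, no Jacobi sums and no toric geometry. We multiply out the $n$-th power of a character sum in one variable, and the result agrees term by term with the hypergeometric expression.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

The hypersurfaces
\begin{equation}\label{for_Dwork}
f(x) := x_1^n + x_2^n + \dots + x_n^n - n\lambda\, x_1 x_2 \cdots x_n = 0
\end{equation}
served Dwork as a test case for his study of zeta functions in families; Katz \cite{Ka} recounts the history. Their points over $\F_q$ were counted in terms of Gauss and Jacobi sums by Weil \cite{W} for $\lambda = 0$, and by Koblitz \cite{Ko} for $q \equiv 1 \pmod n$. Hypergeometric formulas followed in special cases, among them those of Goodson \cite{Go} and of Barman, Rahman and Saikia \cite{BRS}. In \cite{McC2}, McCarthy found a single formula over $\F_p$, in terms of his $p$-adic hypergeometric function, which needs no congruence condition on $p$.

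McCarthy's proof begins with an extension of the Koblitz--Weil count to all primes. The details of that extension appear in \cite{McC3}, which also treats $\F_q$ and other monomial deformations. It is assembled, by means of Jacobi sums, from three separate counts: the Fermat hypersurface, its part in the torus, and the part of (\ref{for_Dwork}) in the torus. The proof in \cite{McC2} then twice moves Gauss sums between numerator and denominator. Each move leaves a correction sum, and the two corrections are shown to cancel. Finally, the gamma factors and the powers of $p$ are matched with the hypergeometric function in two separate calculations. More recently, Abdelraouf \cite[Theorem 1.9]{A} obtained a counterpart of the formula for complex finite hypergeometric sums, from a theorem on toric hypersurfaces which he proves by counting over the faces of the Newton polytope.

Our aim is to prove McCarthy's formula directly, and two observations make this quick. First, once the deformation monomial is expanded in multiplicative characters, the whole count is expressed by $n$-th powers of one character sum in one variable. The coordinate hyperplanes then contribute no new terms. They only multiply certain terms by $p$, so there is no Fermat hypersurface to count and no correction sum. Second, we do not manipulate the count to produce McCarthy's parameters. We complete his two parameter lists to lists of length $n$, where the multiplication formula applies at once, and the added parameters account for exactly the same factor $p$. Besides elementary properties of Gauss sums, we quote only the Gross--Koblitz formula and the multiplication formula for the $p$-adic gamma function. Both are also used in \cite{McC2, McC3}.

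Several ingredients are due to others. The character sum method is Weil's, and the indexing of the terms is Koblitz's. The weighted count (\ref{for_Count}), which we reach along the way, was obtained by Goutet \cite[\S 4.2]{Gou} for $q \equiv 1 \pmod n$ from the three counts above, and it is a special case of \cite[Theorem 1.4]{A}. Katz \cite{Ka} describes the parameters of the Dwork family by cancellation from two lists of length $n$. That cancelled parameters contribute a power of $q$ is used by Beukers, Cohen and Mellit \cite[Theorem 1.3]{BCM} and in \cite[Theorem 1.2]{A}. Reading the Gross--Koblitz formula as a definition is the idea behind McCarthy's function \cite{McC1}; see also Beukers \cite{B}. What we add is the direct derivation of the count from the one identity (\ref{for_Key}), and its term-by-term comparison with the $p$-adic formula.

\section{Statement of Results}\label{sec_Results}

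Throughout, $p$ is an odd prime, $n$ is a positive integer prime to $p$, and $d := \gcd(p-1, n)$. We write $\Gamma_p : \Z_p \to \Z_p^{*}$ for Morita's gamma function, $\omega$ for the Teichm\"uller character of $\F_p^{*}$, and $\bar{\omega}$ for its inverse. For $a \in \Q$ we put $\fr{a} := a - \lfloor a \rfloor$.

\begin{defi}[McCarthy {\cite[Definition 1.1]{McC1}}]\label{def_G}
For lists $A = [a_1, \dots, a_m]$ and $B = [b_1, \dots, b_m]$ in $\Q \cap \Z_p$, and $x \in \F_p^{*}$, set
\begin{multline*}
\GG{m}{A}{B}{x} := \frac{-1}{p-1} \sum_{j=0}^{p-2} (-1)^{jm}\, \bar{\omega}^j(x) \\
\times \prod_{i=1}^{m}
\frac{\gp{\fr{a_i - \frac{j}{p-1}}}}{\gp{\fr{a_i}}}\,
\frac{\gp{\fr{-b_i + \frac{j}{p-1}}}}{\gp{\fr{-b_i}}}\,
(-p)^{-\lfloor \fr{a_i} - \frac{j}{p-1} \rfloor - \lfloor \fr{-b_i} + \frac{j}{p-1} \rfloor}.
\end{multline*}
We allow $m = 0$, in which case the product is $1$.
\end{defi}

Let $W$ be the set of $w \in \{0, 1, \dots, d-1\}^n$ with $w_1 + \dots + w_n \equiv 0 \pmod d$. Call two elements of $W$ equivalent if they differ, modulo $d$, by a multiple of $(1, \dots, 1)$. Let $W^{*}$ be any set of representatives for the classes such that each representative has a zero coordinate.

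For $w \in W$ and $0 \le k < d$, let $n_k$ count the indices $i$ with $w_i = k$. McCarthy's parameter lists are
\begin{align*}
A_w &:= \bigl[\tfrac{d-k}{d} \mid n_k = 0\bigr] \cup \bigl[\tfrac{h}{n} \mid 0 \le h < n,\ \tfrac{n}{d} \nmid h\bigr], \\
B_w &:= \bigl[\tfrac{d-k}{d} \text{ taken $n_k - 1$ times} \mid n_k > 0\bigr],
\end{align*}
where $\cup$ denotes concatenation. We add a third list,
$$C_w := \bigl[-\tfrac{k}{d} \mid n_k > 0\bigr],$$
whose entries are distinct modulo $\Z$. The fractions $\frac{h}{n}$ with $\frac{n}{d} \mid h$ are, modulo $\Z$, the fractions $-\frac{k}{d}$ with $0 \le k < d$. Hence, modulo $\Z$ and up to order,
\begin{equation}\label{for_Lists}
A_w \cup C_w = \bigl[0, \tfrac{1}{n}, \dots, \tfrac{n-1}{n}\bigr]
\qquad \text{and} \qquad
B_w \cup C_w = \bigl[-\tfrac{w_1}{d}, \dots, -\tfrac{w_n}{d}\bigr].
\end{equation}
In particular, $A_w$ and $B_w$ have the same length $s := n - |C_w|$.

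\begin{theorem}[McCarthy {\cite[Theorem 2.2]{McC2}}]\label{thm_Main}
Let $p$ be an odd prime not dividing $n$, and let $\lambda \in \F_p^{*}$. The number of points of the hypersurface \textup{(\ref{for_Dwork})} in $\mathbb{P}^{n-1}(\F_p)$ is
\begin{equation*}
N_p(\lambda) = \frac{p^{n-1}-1}{p-1}
+ (-1)^n \sum_{w \in W^{*}} (-p)^{\frac{1}{d}\sum_{i=1}^{n} w_i}
\prod_{i=1}^{n} \gp{\tfrac{w_i}{d}}\; \GG{s}{A_w}{B_w}{\lambda^n}.
\end{equation*}
\end{theorem}

The simplest case contains the formula over $\F_p$ conjectured in \cite{Go} and established in \cite{BRS}.

\begin{cor}[{\cite[Corollary 2.3]{McC2}}]\label{cor_RelPrime}
If moreover $\gcd(p-1, n) = 1$, then
\begin{equation*}
N_p(\lambda) = \frac{p^{n-1}-1}{p-1}
+ (-1)^n\, \GG{n-1}{\frac{1}{n},\ \frac{2}{n},\ \dots,\ \frac{n-1}{n}}{1,\ 1,\ \dots,\ 1}{\lambda^n}.
\end{equation*}
\end{cor}

\section{An Example}\label{sec_Example}

We illustrate (\ref{for_Lists}) with $n = 3$ and $p \ge 5$. For $w = (0,0,0)$, the completed lists are $[0, \frac13, \frac23]$ and $[0, 0, 0]$. Removing $C_w = [0]$ from each leaves, modulo $\Z$, the lists $A_w = [\frac13, \frac23]$ and $B_w = [1, 1]$. When $p \equiv 2 \pmod 3$ there is no other $w$.

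When $p \equiv 1 \pmod 3$ there are two more classes, represented by $(0,1,2)$ and $(0,2,1)$. For these every parameter cancels, so $s = 0$. The function ${_0G_0}$ equals $-1$ at $1$ and vanishes elsewhere, and its coefficient is $p\, \Gamma_p(\frac13)\, \Gamma_p(\frac23) = -p$. Thus
\begin{equation*}
N_p(\lambda) = p + 1 - \GG{2}{\frac13,\ \frac23}{1,\ 1}{\lambda^3} +
\begin{cases}
2p & \text{if $3 \mid p-1$ and $\lambda^3 = 1$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
In the first case the cubic is a union of three lines defined over $\F_p$. Compare \cite[Theorem 1.10]{A}.

\section{Preliminaries}\label{sec_Prelim}

We index the characters of $\F_p^{*}$ by the group $U := \frac{1}{p-1}\Z / \Z$, putting $\chi_u := \bar{\omega}^{(p-1)u}$. For a tuple $\mathbf{u}$ of one or more elements of $U$, let $\delta(\mathbf{u})$ be $1$ if some entry is zero, and $0$ otherwise.

Fix a primitive $p$-th root of unity $\zeta \in \mathbb{C}_p$ and put $\theta(x) := \zeta^x$. The Gauss sums are $g(u) := \sum_{x \in \F_p^{*}} \chi_u(x)\, \theta(x)$. They satisfy $g(0) = -1$ and the familiar relation
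\begin{equation}\label{for_Reflect}
g(u)\, g(-u) = \chi_u(-1)\, p^{1 - \delta(u)}.
\end{equation}
Orthogonality of characters gives
\begin{equation}\label{for_Fourier}
\theta(x) = \frac{1}{p-1} \sum_{u \in U} g(u)\, \chi_{-u}(x) \qquad (x \in \F_p^{*}).
\end{equation}

Let $\pi \in \mathbb{C}_p$ be determined by $\pi^{p-1} = -p$ and $\pi \equiv \zeta - 1 \pmod{(\zeta-1)^2}$. We quote two classical formulas.

\begin{theorem}[Gross, Koblitz {\cite[Theorems 1.7 and 3.1]{GK}}]\label{thm_GK}
If $0 \le z < 1$ and $(p-1)z \in \Z$, then
\begin{equation}\label{for_GK}
g(z) = -\pi^{(p-1)z}\, \Gamma_p(z)
\end{equation}
and
\begin{equation}\label{for_GammaMult}
\prod_{h=0}^{n-1} \frac{\gp{\frac{z+h}{n}}}{\gp{\frac{h}{n}}} = \omega(n)^{(p-1)z}\, \Gamma_p(z).
\end{equation}
\end{theorem}

As $\mathbb{C}_p^{*}$ is divisible, we may fix a homomorphism $\Q \to \mathbb{C}_p^{*}$ sending $\frac{1}{p-1}$ to $\pi$. We write it as $a \mapsto (-p)^a$, which has its usual meaning for $a \in \Z$. By (\ref{for_GK}), the definition
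\begin{equation}\label{def_g}
g(a) := -(-p)^{\fr{a}}\, \gp{\fr{a}} \qquad (a \in \Q \cap \Z_p)
\end{equation}
extends $g$ from $U$ to a nowhere vanishing function on $(\Q \cap \Z_p)/\Z$. For $u \in U$ and lists $A$, $B$ as in Definition \ref{def_G}, put
\begin{equation*}
P_u(A; B) := \prod_{i=1}^{m} \chi_u(-1)\, \frac{g(a_i - u)}{g(a_i)}\, \frac{g(u - b_i)}{g(-b_i)}.
\end{equation*}
This depends only on the two lists modulo $\Z$ and up to order, and it is multiplicative under concatenation. We now restate Definition \ref{def_G} and (\ref{for_GammaMult}) in this notation.

\begin{lemma}\label{lem_g}
For $x \in \F_p^{*}$ we have
\begin{equation}\label{for_GviaP}
\GG{m}{A}{B}{x} = \frac{-1}{p-1} \sum_{u \in U} P_u(A; B)\, \chi_u(x),
\end{equation}
and for $u \in U$ we have
\begin{equation}\label{for_gMult}
\prod_{h=0}^{n-1} \frac{g(\frac{h}{n} - u)}{g(\frac{h}{n})} = -\chi_{nu}(n)\, g(-nu).
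\end{equation}
\end{lemma}

\begin{proof}
Write $u = \frac{j}{p-1}$. Then $\chi_u(-1) = (-1)^j$ and
\begin{equation*}
-\lfloor \fr{a} - u \rfloor - \lfloor \fr{-b} + u \rfloor = \fr{a - u} - \fr{a} + \fr{u - b} - \fr{-b},
\end{equation*}
which gives (\ref{for_GviaP}). Next let $z := \fr{-nu}$. The numbers $\fr{\frac{h}{n} - u}$ are the $n$ solutions $t \in [0,1)$ of $nt \equiv z \pmod{\Z}$, so they are the numbers $\frac{z+h}{n}$ in some order. By (\ref{for_GammaMult}), the left side of (\ref{for_gMult}) is therefore $(-p)^z\, \omega(n)^{(p-1)z}\, \Gamma_p(z) = -\chi_{-z}(n)\, g(z)$, as required.
\end{proof}

\section{Proofs}\label{sec_Proofs}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
The polynomial $f$ has $1 + (p-1) N_p(\lambda)$ zeros in $\F_p^n$. This number is also $\frac{1}{p} \sum_{y \in \F_p} \sum_{x \in \F_p^n} \theta(y f(x))$, so
\begin{equation}\label{for_Start}
N_p(\lambda) = \frac{p^{n-1}-1}{p-1} + \frac{1}{p(p-1)} \sum_{y \in \F_p^{*}} \sum_{x \in \F_p^n} \theta(y f(x)).
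\end{equation}
Fix $y \in \F_p^{*}$. For $v \in U$, (\ref{for_Fourier}) and orthogonality give
\begin{equation*}
E_v := \sum_{t \in \F_p^{*}} \chi_v(t)\, \theta(y t^n) = \sum_{\substack{u \in U \\ nu = v}} g(u)\, \chi_{-u}(y).
\end{equation*}
Where $x_1 \cdots x_n \ne 0$, we expand $\theta(-n\lambda y\, x_1 \cdots x_n)$ by (\ref{for_Fourier}). Where $x_1 \cdots x_n = 0$, we have $\theta(y f(x)) = \prod_i \theta(y x_i^n)$. The variables separate in both cases, and we obtain
\begin{equation}\label{for_Key}
\sum_{x \in \F_p^n} \theta(y f(x))
= \frac{1}{p-1} \sum_{v \in U} \chi_v(-n\lambda y)\, g(-v)\, E_v^{\,n} + \bigl( (E_0 + 1)^n - E_0^{\,n} \bigr).
\end{equation}

Multiplied out, $E_v^{\,n}$ is a sum over the tuples $\mathbf{u} \in U^n$ with $nu_1 = \dots = nu_n = v$. A tuple with a zero entry can occur only for $v = 0$. Since $g(0) = -1$, adding $1$ to $E_0$ deletes its term $u = 0$. So the last bracket in (\ref{for_Key}) is $g(0)$ times the sum of those terms of $E_0^{\,n}$ with $\delta(\mathbf{u}) = 1$. In other words, it supplies $p-1$ further copies of each term of the first part with $\delta(\mathbf{u}) = 1$. Therefore
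\begin{equation*}
\sum_{x \in \F_p^n} \theta(y f(x))
= \frac{1}{p-1} \sum_{v \in U} \; \sum_{\substack{\mathbf{u} \in U^n \\ \text{all } nu_i = v}}
p^{\delta(\mathbf{u})}\, \chi_v(-n\lambda y)\, g(-v) \prod_{i=1}^{n} g(u_i)\, \chi_{-u_i}(y).
\end{equation*}
Summing over $y$ cancels the factor $\frac{1}{p-1}$ and leaves only the tuples with
\begin{equation}\label{for_Tuples}
nu_1 = \dots = nu_n = u_1 + \dots + u_n.
\end{equation}

For $u \in U$ and $w \in W$, the tuple $u + \frac{w}{d} := (u + \frac{w_1}{d}, \dots, u + \frac{w_n}{d})$ satisfies (\ref{for_Tuples}). Every solution has this form. Indeed, $u_i - u_1$ is killed by $n$ and by $p-1$, so it equals $\frac{w_i}{d}$ with $0 \le w_i < d$, and then $\sum_i \frac{w_i}{d} = \sum_i u_i - nu_1 = 0$ in $U$. The pairs giving the same tuple as $(u, w)$ are $(u - \frac{k}{d},\, w + (k, \dots, k) \bmod d)$ for $0 \le k < d$, and exactly one of them lies in $U \times W^{*}$. So (\ref{for_Start}) becomes
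\begin{multline}\label{for_Count}
N_p(\lambda) = \frac{p^{n-1}-1}{p-1} \\
+ \frac{1}{p-1} \sum_{w \in W^{*}} \sum_{u \in U}
p^{\delta(u + \frac{w}{d}) - 1}\, \chi_{nu}(-n\lambda)\, g(-nu) \prod_{i=1}^{n} g\bigl(u + \tfrac{w_i}{d}\bigr).
\end{multline}

It remains to recognize the summand. By (\ref{for_Lists}) and (\ref{for_gMult}),
\begin{equation*}
P_u(A_w; B_w)\, P_u(C_w; C_w) = -\chi_{nu}(-n)\, g(-nu) \prod_{i=1}^{n} \frac{g(u + \frac{w_i}{d})}{g(\frac{w_i}{d})}.
\end{equation*}
The entries of $C_w$ are the distinct values of $-\frac{w_i}{d}$ in $U$, and one of them is $0$ because $w \in W^{*}$. So (\ref{for_Reflect}) gives
\begin{equation*}
P_u(C_w; C_w) = \prod_{c \in C_w} p^{\delta(c) - \delta(u - c)} = p^{1 - \delta(u + \frac{w}{d})}.
\end{equation*}
Dividing, we find that the summand in (\ref{for_Count}) equals
$$-P_u(A_w; B_w)\, \chi_u(\lambda^n) \prod_{i=1}^{n} g\bigl(\tfrac{w_i}{d}\bigr).$$
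We sum over $u$ by (\ref{for_GviaP}) and get
\begin{equation*}
N_p(\lambda) = \frac{p^{n-1}-1}{p-1} + \sum_{w \in W^{*}} \prod_{i=1}^{n} g\bigl(\tfrac{w_i}{d}\bigr)\; \GG{s}{A_w}{B_w}{\lambda^n}.
\end{equation*}
This is the theorem, since $g(\frac{w_i}{d}) = -(-p)^{w_i/d}\, \Gamma_p(\frac{w_i}{d})$ by (\ref{def_g}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_RelPrime}]
Here $W^{*}$ consists of $w = (0, \dots, 0)$ alone, and $C_w = [0]$. The parameters can be read off from (\ref{for_Lists}), and $\Gamma_p(0) = 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Abdelraouf, \emph{Hypergeometric motives from toric hypersurfaces}, arXiv:2509.17624, version of October 2026.

\bibitem{BRS} R. Barman, H. Rahman, N. Saikia, \emph{Counting points on Dwork hypersurfaces and $p$-adic gamma function}, arXiv:1511.09192.

\bibitem{B} F. Beukers, \emph{Fields of definition of finite hypergeometric functions}, arXiv:1805.02863.

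\bibitem{BCM} F. Beukers, H. Cohen, A. Mellit, \emph{Finite hypergeometric functions}, Pure Appl. Math. Q. \textbf{11} (2015), no.~4, 559--589.

\bibitem{Go} H. Goodson, \emph{Hypergeometric functions and relations to Dwork hypersurfaces}, Int. J. Number Theory \textbf{13} (2017), 439--485; arXiv:1510.07661.

\bibitem{Gou} P. Goutet, \emph{An explicit factorisation of the zeta functions of Dwork hypersurfaces}, Acta Arith. \textbf{144} (2010), 241--261; arXiv:0912.1685.

\bibitem{GK} B. Gross, N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. (2) \textbf{109} (1979), no.~3, 569--581.

\bibitem{Ka} N. M. Katz, \emph{Another look at the Dwork family}, in Algebra, Arithmetic, and Geometry: in Honor of Yu.~I.~Manin, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, Boston, 2009.

\bibitem{Ko} N. Koblitz, \emph{The number of points on certain families of hypersurfaces over finite fields}, Compositio Math. \textbf{48} (1983), no.~1, 3--23.

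\bibitem{McC1} D. McCarthy, \emph{The trace of Frobenius of elliptic curves and the $p$-adic gamma function}, Pacific J. Math. \textbf{261} (2013), no.~1, 219--236.

\bibitem{McC2} D. McCarthy, \emph{The number of $\F_p$-points on Dwork hypersurfaces and hypergeometric functions}, Res. Math. Sci. \textbf{4} (2017), Paper No.~4; arXiv:1608.05697.

\bibitem{McC3} D. McCarthy, \emph{The number of $\F_q$-points on diagonal hypersurfaces with monomial deformation}, Pacific J. Math. \textbf{328} (2024), no.~2; arXiv:2308.01522.

\bibitem{W} A. Weil, \emph{Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. \textbf{55} (1949), 497--508.

\end{thebibliography}

\end{document}
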